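\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\\}
\newcommand{\step}[1]{\noindent{\bf #1}\\}

\begin{document}

\title{\bf Slow motion of transition layers\\ for the half-Laplacian in dimension one:\\ a proof without corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
{\small
Gonz\'alez and Monneau proved that the transition layers of the rescaled Peierls--Nabarro equation move, in the limit, like particles repelling each other with a force $1/x$. We give a short proof of this theorem under the original assumptions. It needs no corrector, no coercivity estimate and no harmonic extension. The centres of the layers are defined by a gradient descent with a small rate, and the equation for the remainder then satisfies the maximum principle. One explicit barrier bounds the remainder, and one integration gives the law of motion. The argument also shows that the solution stays within $O(\e)$ of a sum of layers, uniformly in space.}

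\medskip
\noindent{\small{\bf AMS Classification:} 35R11, 35B25, 35B50, 35K57, 35D40.}\\
{\small{\bf Keywords:} Peierls--Nabarro model, half-Laplacian, transition layer, particle systems, maximum principle.}

\section{Introduction}

Throughout the paper, $L=-(-\Delta)^{1/2}$ is the operator
\begin{equation}\label{L}
Lh(x)=\frac1\pi\int_\R\left(h(x+z)-h(x)-zh'(x)1_{\{|z|\le1\}}\right)\frac{dz}{z^2},
\end{equation}
and $W$ is a periodic potential with wells at the integers. In the Peierls--Nabarro model, a dislocation at rest is represented by the layer solution $\phi$ of
\begin{equation}\label{layer}
L\phi=W'(\phi)\ \text{ on }\R,\qquad \phi'>0,\qquad \phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1.
\end{equation}
Dislocations which lie at distances of order $1/\e$, and feel a stress of order $\e$, move on the time scale $1/\e^2$. In the corresponding macroscopic variables, the evolution reads
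\begin{equation}\label{pde}
\left\{\begin{array}{l}
\displaystyle v^\e_t=\frac1\e\left(Lv^\e-\frac1\e W'(v^\e)+\sigma(t,x)\right)\quad\text{on }(0,+\infty)\times\R,\\[3mm]
v^\e(0,\cdot)=v^\e_0 .
\end{array}\right.
\end{equation}
Gonz\'alez and Monneau \cite{GM} showed that, as $\e\to0$, the positions of $N$ layers obey
\begin{equation}\label{ode}
\dot x_i=\gamma\Big(-\sigma(t,x_i)+\frac1\pi\sum_{j\ne i}\frac1{x_i-x_j}\Big),\qquad x_i(0)=x_i^0,\qquad i=1,\dots,N,
\end{equation}
with $\gamma=\big(\int_\R(\phi')^2\big)^{-1}$. Our purpose is to give a simpler proof of their theorem.

\subsection{Statement of the main result}

The hypotheses are those of \cite{GM}. In them, $\beta\in(0,1)$ and $K>0$ are constants.

\medskip
\noindent{\bf (A)}\\
{\bf i) The potential.} $W\in C^{2,\beta}(\R)$ is $1$-periodic, $W=0$ on $\Z$, $W>0$ on $\R\setminus\Z$, and $\alpha:=W''(0)>0$.

\smallskip
\noindent{\bf ii) The stress.} $\sigma$ is bounded and uniformly continuous on $[0,+\infty)\times\R$, and
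$$|\sigma_t|\le K,\qquad|\sigma_x|\le K,\qquad|\sigma_x(t,x)-\sigma_x(t,x')|\le K|x-x'|^\beta .$$
{\bf iii) The initial condition.} For some $x_1^0<\dots<x_N^0$,
$$v_0^\e(x)=\frac\e\alpha\sigma(0,x)+\sum_{i=1}^N\phi\left(\frac{x-x_i^0}\e\right).$$

We write $H=1_{[0,+\infty)}$, and $h^*$, $h_*$ for the upper and lower semicontinuous envelopes of a function $h$.

\begin{theo}\label{main}{\bf (Convergence to the particle system)}\\
Assume (A). Then \eqref{ode} has a unique solution on $[0,+\infty)$, and \eqref{pde} has a unique viscosity solution $v^\e$ for each $\e>0$. With $v^0(t,x)=\sum_{i}H(x-x_i(t))$, every $(t,x)\in[0,+\infty)\times\R$ satisfies
\begin{equation}\label{conv}
(v^0)_*(t,x)\le\liminf_{\substack{(t',x')\to(t,x)\\ \e\to0}}v^\e(t',x')\le\limsup_{\substack{(t',x')\to(t,x)\\ \e\to0}}v^\e(t',x')\le(v^0)^*(t,x).
\end{equation}
Moreover, for each $T>0$ there are a constant $C$ and curves $\xi_i^\e$, converging to $x_i$ uniformly on $[0,T]$, such that for small $\e$
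\begin{equation}\label{profile}
\left|v^\e(t,x)-\sum_{i=1}^N\phi\left(\frac{x-\xi^\e_i(t)}\e\right)\right|\le C\e\qquad\text{on }[0,T]\times\R.
\end{equation}
\end{theo}

The statement up to \eqref{conv} is \cite[Theorem 1.1]{GM}. Estimate \eqref{profile} is a by-product of our method. Apart from textbook properties of the Poisson kernel and the Hilbert transform, the only result we quote is the theorem of Cabr\'e and Sol\`a-Morales on the existence, regularity and decay of $\phi$ (Theorem \ref{known} below). It is also an input of \cite{GM}.

\subsection{Brief review of the literature}

The proof in \cite{GM} traps $v^\e$ between a subsolution and a supersolution. Both contain a corrector, which solves an inhomogeneous equation for the operator $L-W''(\phi)$. Most of the work goes into this corrector: coercivity on the orthogonal complement of $\phi'$ is proved by compactness, and boundedness and regularity by Moser iteration and harmonic extension. Barriers with a corrector have remained the standard tool. They are used for other powers of the Laplacian in \cite{DPV,DFV}, for layers of opposite orientations and collisions in \cite{PV,MP}, and in higher dimensions in \cite{PVa,HP}.

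A second approach writes the solution as a sum of moving layers plus a remainder. For the Laplacian it goes back to Carr--Pego \cite{CP} and Fusco--Hale \cite{FH}. The work closest to ours is that of Cozzi, D\'avila and del Pino \cite{CDP}, who construct multi-layer solutions of fractional equations for large times by a Lyapunov--Schmidt reduction. They impose orthogonality conditions on the remainder and rely on the nondegeneracy of $\phi$. As noted in \cite[Remark 1.3]{CDP}, this recovers the limit \eqref{ode} for a restricted class of initial positions, when $\sigma=0$ and $W$ is even and of class $C^{4,1}$.

We use the same decomposition, and borrow three further ideas. Defining the centre of a front by a gradient descent, instead of an orthogonality condition, is taken from Stannat \cite{S} and Kr\"uger--Stannat \cite{KS}. In \cite{S} the rate of descent is large, so that a Poincar\'e inequality gives decay in $L^2$. Our barrier, a constant plus a multiple of $\phi'$, is a linear version of that of Fife and McLeod \cite{FM}. Subtracting a kernel of finite rank from a positive kernel is Doeblin's device from the theory of Markov chains. The point which we have not found elsewhere is that, for the half-Laplacian, a descent with a \emph{small} rate preserves the maximum principle (Lemma \ref{mp}). This replaces all the spectral information on $L-W''(\phi)$.

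\subsection{Organization of the paper}

Section \ref{s2} fixes the notion of solution. Section \ref{s3} explains the idea and states what we need about $\phi$ and about \eqref{ode}. Theorem \ref{main} is proved in Section \ref{s4}. Section \ref{s5} supplies the proofs of two auxiliary statements, Proposition \ref{wp} and Lemma \ref{lay}.

We write $\ip gh=\int_\R gh$ and $\|\cdot\|_p$ for the norm of $L^p(\R)$. The space $C_b^{k,\beta}$ consists of the functions on $\R$ whose derivatives of order $0,\dots,k$ are bounded, the last one having a finite H\"older seminorm $[\,\cdot\,]_\beta$. Decreasing $\beta$ if necessary, we use the same exponent in (A) and in Theorem \ref{known}.

\section{Viscosity solutions}\label{s2}

For fixed $\e$, a change of the unit of time turns \eqref{pde} into
\begin{equation}\label{one}
v_t=Lv-W'(v)+\sigma(t,x),\qquad v(0,\cdot)=v_0\in C_b^{1,\beta},
\end{equation}
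with $W/\e$ and $\sigma(\e t,x)$ in place of $W$ and $\sigma$. These still satisfy Ai) and Aii). We adopt the definition of \cite{GM}.

\begin{defi}{\bf (Viscosity solutions)}\\
A bounded upper semicontinuous function $\underline v$ on $[0,T)\times\R$ is a subsolution of \eqref{one} if $\underline v(0,\cdot)\le v_0$ and the following holds. Whenever $0<t_0<T$, and $\varphi\in C^2$ lies above $\underline v$ near $\{t_0\}\times\R$ and equals $\underline v$ at $(t_0,x_0)$, one has
$$\varphi_t\le L^1[\varphi,\underline v]-W'(\varphi)+\sigma\quad\text{at }(t_0,x_0).$$
Here $L^1[\varphi,\underline v]$ is the integral \eqref{L}, computed with $\varphi(t_0,\cdot)$ for $|z|\le1$ and with $\underline v(t_0,\cdot)$ for $|z|>1$. Supersolutions are defined symmetrically. A function $v$ is a viscosity solution if, for every $T$, $v^*$ is a subsolution and $v_*$ is a supersolution on $[0,T)\times\R$.
\end{defi}

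We call a function $h$ on $[0,T]\times\R$ \emph{regular} if $t\mapsto h(t,\cdot)$ is bounded in $C_b^{1,\beta}$ and continuously differentiable for the uniform norm.

\begin{pro}\label{wp}{\bf (Existence, uniqueness and regularity)}\\
Under Ai) and Aii), problem \eqref{one} has exactly one viscosity solution. It is regular on $[0,T]\times\R$ for every $T$, and satisfies the equation pointwise.
\end{pro}

To localize maxima we use the weight $b(x)=(1+x^2)^{1/4}\ge1$. Since $b''$ is bounded and $|b(x+z)-b(x)|\le|z|^{1/2}$, the function $Lb$ is well defined and bounded.

\section{Preliminary results}\label{s3}

\subsection{Formal ansatz}

This subsection is only motivation. Take $N=1$ and $\sigma$ constant, set $y=x/\e$, and write $v^\e=\phi(y-\xi(t)/\e)+\e w(t,y)$. To leading order,
$$\e^2w_t-Lw+W''(\phi)w=\sigma+\dot\xi\,\phi'.$$
The operator $L-W''(\phi)$ annihilates $\phi'$. So if $w$ stays bounded, pairing with $\phi'$ and integrating in time gives $\dot\xi\simeq-\gamma\sigma$, as in the formal computation of \cite{GM}. The difficulty is to bound $w$.

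We let $\xi$ react to $w$ through the rule $\dot\xi=-\kappa\ip w{\phi'}$. This adds the term $\kappa\ip w{\phi'}\phi'$ to the left-hand side, which damps the neutral mode $\phi'$. Taken alone, the new term has the wrong sign for a maximum principle. But it is an integral operator with kernel $\kappa\phi'(y)\phi'(z)$, and for small $\kappa$ it is absorbed by the kernel $1/(\pi(y-z)^2)$ of $L$.

\subsection{The layer solution}

The following result is due to Cabr\'e and Sol\`a-Morales \cite[Theorems 1.2, 1.6 and Lemma 2.3]{CSM}; see also \cite[Lemma 2.1, Theorems 2.4 and 2.7]{CS}.

\begin{theo}\label{known}{\bf (Known properties of the layer solution)}\\
Under Ai), problem \eqref{layer} has a unique solution. It belongs to $C_b^{2,\beta}$ for some $\beta\in(0,1)$, and for some constant $C_0$
\begin{equation}\label{decay}
0<\phi'(y)\le\frac{C_0}{1+y^2}\qquad\text{for all }y\in\R.
\end{equation}
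\end{theo}

Integrating \eqref{decay} shows that $\tilde\phi:=\phi-H$ satisfies $|\tilde\phi(y)|\le C/(1+|y|)$. Also, since $(1+y^2)(1+z^2)=(y-z)^2+(1+yz)^2$,
\begin{equation}\label{key}
\phi'(y)\phi'(z)\le\frac{C_0^2}{(y-z)^2}\qquad\text{for all }y\ne z.
\end{equation}
Finally, we have
\begin{equation}\label{ints}
\int_\R\phi'=1,\qquad\int_\R W''(\phi)\phi'=W'(1)-W'(0)=0 .
\end{equation}

\begin{lem}\label{lay}{\bf (Further properties of the layer solution)}\\
We have $\phi''\in L^1(\R)$,
\begin{equation}\label{tail}
\lim_{|y|\to\infty}y\,W'(\phi(y))=-\frac1\pi,
\end{equation}
and
\begin{equation}\label{sym}
L\phi'=W''(\phi)\phi',\qquad\ip{Lh}{\phi'}=\ip h{L\phi'}\quad\text{for all }h\in C_b^{1,\beta}.
\end{equation}
\end{lem}

\subsection{The ODE system}

For $\xi_1<\dots<\xi_N$, set
$$S_i(\xi)=\frac1\pi\sum_{j\ne i}\frac1{\xi_i-\xi_j},\qquad F_i(t,\xi)=\gamma\big(S_i(\xi)-\sigma(t,\xi_i)\big),$$
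so that \eqref{ode} reads $\dot x=F(t,x)$. The next lemma is known; a quantitative version is in \cite{FIM}.

\begin{lem}\label{glob}{\bf (Global existence)}\\
System \eqref{ode} has a unique solution on $[0,+\infty)$, and $x_1(t)<\dots<x_N(t)$ for all $t$.
\end{lem}

\pf{Lemma \ref{glob}}
The field $F$ is locally Lipschitz on ordered configurations. Along the maximal solution, using $\sum_ix_iS_i=N(N-1)/(2\pi)$, we find
$$\frac d{dt}\sum_ix_i^2\le C\Big(1+\sum_ix_i^2\Big),\qquad
\frac d{dt}\sum_{i<j}\log(x_j-x_i)=\pi\gamma\sum_iS_i\big(S_i-\sigma(t,x_i)\big)\ge-C .$$
On a bounded time interval, the first inequality bounds all the $x_i$, and the second then bounds the gaps from below. Hence the solution is global.\qed

\section{The convergence result: proof of Theorem \ref{main}}\label{s4}

Lemma \ref{glob} and Proposition \ref{wp} provide $(x_i)$ and $v^\e$. Fix $T>0$, and choose $d>0$ such that $x_{i+1}-x_i\ge3d$ on $[0,T]$ for all $i<N$. Below, constants $C$ do not depend on $\e$, and $o(1)$ tends to $0$ with $\e$, uniformly in the other variables.

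The function $u(t,y)=v^\e(t,\e y)$ is regular and solves
\begin{equation}\label{u}
\e^2u_t=Lu-W'(u)+\e\sigma(t,\e y).
\end{equation}
Given centres $\xi\in\R^N$, define
$$\phi_i=\phi\Big(y-\frac{\xi_i}\e\Big),\qquad p_i=\phi'\Big(y-\frac{\xi_i}\e\Big),\qquad\Phi=\sum_i\phi_i,\qquad w=\frac{u-\Phi}\e .$$
We let the centres move according to
\begin{equation}\label{descent}
\dot\xi_i=-\kappa\ip w{p_i},\qquad\xi_i(0)=x_i^0,\qquad\text{where }\kappa=\frac1{\pi NC_0^2}.
\end{equation}
For fixed $\e$, the right-hand side is bounded, continuous in $t$, and Lipschitz in $\xi$, because $u$ is bounded and $\phi',\phi''\in L^1\cap L^\infty$. So \eqref{descent} has a unique $C^1$ solution $\xi=\xi^\e$ on $[0,T]$. The functions $p_i$ and $w$ are then regular, and $w(0,y)=\sigma(0,\e y)/\alpha$.

Substituting $u=\Phi+\e w$ in \eqref{u} and using $L\phi_i=W'(\phi_i)$, we obtain the exact equation
\begin{equation}\label{w}
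\e^2w_t-Lw+aw-\sum_i\dot\xi_ip_i=f,
\end{equation}
where
$$a=\int_0^1W''(\Phi+s\e w)\,ds,\qquad f=\sigma(t,\e y)+\frac1\e\Big(\sum_iW'(\phi_i)-W'(\Phi)\Big).$$
By \eqref{descent}, this says that $\cP w=f$ for the linear operator
$$\cP h=\e^2h_t-Lh+ah+\kappa\sum_i\ip h{p_i}p_i .$$

\begin{lem}\label{mp}{\bf (Maximum principle)}\\
Let $0<T'\le T$ and let $h$ be regular on $[0,T']\times\R$. If $\cP h\le0$ and $h(0,\cdot)\le0$, then $h\le0$.
\end{lem}

\pf{Lemma \ref{mp}}
Since $a$ and $Lb$ are bounded and $\ip b{p_i}>0$, we have $\cP(e^{\lambda t}b)>0$ for $\lambda$ large. For $\eta>0$, the function $Z=h-\eta e^{\lambda t}b$ therefore satisfies $\cP Z<0$. It is negative at $t=0$ and for large $|y|$. If it is not negative everywhere, there is a first time $t_0>0$ at which it vanishes, at some point $y_0$. Then $Z(t_0,\cdot)\le0$, and $Z=Z_y=0\le Z_t$ at $(t_0,y_0)$. At this point,
$$\cP Z\ge-\int_\R\left(\frac1{\pi(y_0-z)^2}-\kappa\sum_ip_i(t_0,y_0)\,p_i(t_0,z)\right)Z(t_0,z)\,dz .$$
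The bracket is nonnegative by \eqref{key} and the choice of $\kappa$. Thus $\cP Z\ge0$ there, a contradiction. So $Z<0$, and we let $\eta\to0$.\qed

\medskip
The next lemma concerns only the sum of layers; it does not involve $u$.

\begin{lem}\label{inter}{\bf (Interaction of separated layers)}\\
Uniformly for $t\in[0,T]$ and for $\xi\in\R^N$ with all gaps $\xi_{i+1}-\xi_i\ge d$, we have:
\begin{itemize}
\item[(a)] $|f|\le C$;
\item[(b)] $(W''(\Phi)-W''(\phi_i))p_i\to0$ in $L^1$ and in $L^\infty$, and $\ip{p_i}{p_j}\to0$ for $j\ne i$;
\item[(c)] $\ip f{p_i}=-\gamma^{-1}F_i(t,\xi)+o(1)$.
\end{itemize}
\end{lem}

\pf{Lemma \ref{inter}}
Put $\tilde\phi_j=\tilde\phi(y-\xi_j/\e)$ and $e_i=\sum_{j\ne i}\tilde\phi_j$. Since $\Phi-\phi_i-e_i$ is an integer, for each $i$
\begin{equation}\label{f}
f=\sigma(t,\e y)+\sum_{j\ne i}\frac{W'(\tilde\phi_j)}\e-\frac{W'(\phi_i+e_i)-W'(\phi_i)}\e .
\end{equation}
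The intervals $J_j=\{y:|\e y-\xi_j|<d/2\}$ are disjoint. Outside $J_j$ we have $|\tilde\phi_j|\le C\e$ and $p_j\le C\e^2$, and $\int_{\R\setminus J_j}p_j\le C\e$.

(a) Given $y$, choose $i$ such that $y\notin J_j$ for all $j\ne i$. Then use \eqref{f}, recalling that $W'$ is Lipschitz and $W'(0)=0$.

(b) On $J_i$ we have $|e_i|\le C\e$, hence $|W''(\Phi)-W''(\phi_i)|\le C\e^\beta$. Outside $J_i$, the factor $p_i$ is small in $L^1$ and $L^\infty$. At each point one of $p_i,p_j$ is at most $C\e^2$, so $\ip{p_i}{p_j}\le C\e^2$.

(c) Let $y=z+\xi_i/\e$, with $z$ in a bounded set. For $j\ne i$, \eqref{tail} gives
$$\frac{W'(\tilde\phi_j)}\e=\frac1\e W'\Big(\phi\Big(z+\frac{\xi_i-\xi_j}\e\Big)\Big)=-\frac1{\pi(\xi_i-\xi_j)}+o(1).$$
As $|\tilde\phi_j|\le C\e$, we also have $W'(\tilde\phi_j)=\alpha\tilde\phi_j+o(\e)$. Hence $e_i/\e=-S_i(\xi)/\alpha+o(1)$, and \eqref{f} becomes
$$f=\sigma(t,\xi_i)-S_i(\xi)+\frac{S_i(\xi)}\alpha W''(\phi(z))+o(1).$$
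This holds uniformly for bounded $z$, and $f$ and $S_i$ are bounded. We may therefore integrate against $\phi'(z)\,dz$, and \eqref{ints} gives (c).\qed

\medskip
Let $T_\e$ be the largest time in $[0,T]$ such that
\begin{equation}\label{boot}
\max_i|\xi_i(t)-x_i(t)|\le d\quad\text{and}\quad\|w(t,\cdot)\|_\infty\le\e^{-1/2}\qquad\text{for }0\le t\le T_\e .
\end{equation}
For small $\e$ we have $T_\e>0$ by continuity. On $[0,T_\e]$, Lemma \ref{inter} applies, and
$$|a-W''(\Phi)|\le C\e^{\beta/2},\qquad|\dot\xi_i|\le\kappa\e^{-1/2}.$$
Now $\e^2\partial_tp_i=-\e\dot\xi_i\,\phi''(y-\xi_i/\e)$, and $(a-L)p_i=(a-W''(\phi_i))p_i$ by \eqref{sym}. Using $\phi''\in L^1\cap L^\infty$ and Lemma \ref{inter}(b), we get
\begin{equation}\label{small}
\e^2\partial_tp_i\to0\quad\text{and}\quad(a-L)p_i\to0\qquad\text{in }L^1\text{ and }L^\infty,\text{ uniformly on }[0,T_\e].
\end{equation}

\begin{pro}\label{bound}{\bf (Bound on the remainder)}\\
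For small $\e$, we have $|w|\le C$ on $[0,T_\e]\times\R$.
\end{pro}

\pf{Proposition \ref{bound}}
Choose $R$, depending only on $W$ and $N$, so large that $W''(\Phi)\ge\alpha/2$ wherever $|y-\xi_i/\e|\ge R$ for all $i$. This is possible because $\Phi$ is then close to an integer. At every other point, $\sum_ip_i\ge\min_{[-R,R]}\phi'>0$. So there is $\Lambda>0$, independent of $\e$, such that everywhere
$$W''(\Phi)+\frac{\kappa\Lambda}\gamma\sum_ip_i\ge\frac\alpha2 .$$
Our barrier is $B=1+\Lambda\sum_ip_i$. Since $\ip B{p_i}\ge\Lambda\ip{p_i}{p_i}=\Lambda/\gamma$, \eqref{small} gives, for small $\e$,
\begin{align*}
\cP B&=a+\Lambda\sum_i\big(\e^2\partial_tp_i+(a-L)p_i\big)+\kappa\sum_i\ip B{p_i}p_i\\
&\ge W''(\Phi)+\frac{\kappa\Lambda}\gamma\sum_ip_i-o(1)\ \ge\ \frac\alpha4 .
\end{align*}
By Lemma \ref{inter}(a), there is $M$ independent of $\e$ with $|f|\le M\alpha/4$ and $|w(0,\cdot)|\le M$. Lemma \ref{mp}, applied to $\pm w-MB$, yields $|w|\le MB\le C$.\qed

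\begin{pro}\label{law}{\bf (Law of motion)}\\
As $\e\to0$, we have $\sup_{[0,T_\e]}|\xi-x|\to0$.
\end{pro}

\pf{Proposition \ref{law}}
Let $m_i=\ip w{p_i}$. This function is $C^1$, because $t\mapsto w$ is $C^1$ in $L^\infty$ and $t\mapsto p_i$ is $C^1$ in $L^1$. By \eqref{w} and \eqref{sym},
$$\e^2\dot m_i=\ip f{p_i}+\sum_j\dot\xi_j\ip{p_j}{p_i}+\ip w{\e^2\partial_tp_i+(L-a)p_i}.$$
Proposition \ref{bound} bounds $w$, and hence also $m_j$ and $\dot\xi_j=-\kappa m_j$. Therefore \eqref{small} and Lemma \ref{inter}(b),(c) give
$$\gamma\e^2\dot m_i=\dot\xi_i-F_i(t,\xi)+o(1)\qquad\text{on }[0,T_\e].$$
Since $m_i$ is bounded, the integral in time of the left-hand side is $O(\e^2)$. Thus
$$\xi(t)=x^0+\int_0^tF(s,\xi(s))\,ds+o(1).$$
The field $F$ is Lipschitz on the convex set where all gaps are at least $d$, and Gronwall's lemma concludes.\qed

\pf{Theorem \ref{main}}
By Propositions \ref{bound} and \ref{law}, both inequalities in \eqref{boot} are strict at $t=T_\e$ when $\e$ is small. By continuity, this forces $T_\e=T$. The two propositions then give \eqref{profile} and the uniform convergence of $\xi^\e$ to $x$.

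Now fix $(t,x)$ and take $T>t$. Each term $\phi((x'-\xi_i^\e(t'))/\e)$ lies in $(0,1)$. If $x\ne x_i(t)$, it tends to $H(x-x_i(t))$ as $(t',x',\e)\to(t,x,0)$. By \eqref{profile}, all limit points of $v^\e(t',x')$ therefore lie between
$$\#\{i:x_i(t)<x\}=(v^0)_*(t,x)\qquad\text{and}\qquad\#\{i:x_i(t)\le x\}=(v^0)^*(t,x).$$
This is \eqref{conv}.\qed

\section{Results on the half-Laplacian and the layer solution}\label{s5}

\subsection{Standard facts}

Splitting \eqref{L} at $|z|=r\in(0,1]$ gives
\begin{equation}\label{interp}
\|Lh\|_\infty\le C\left(r^\beta[h']_\beta+r^{-1}\|h\|_\infty\right).
\end{equation}
So $L$ is continuous for the uniform norm on bounded subsets of $C_b^{1,\beta}$. Let $P_s$ be convolution with the Poisson kernel $s/(\pi(s^2+x^2))$. It is symmetric, commutes with $L$ and $\partial_x$, and increases neither $\|\cdot\|_\infty$ nor $[\,\cdot\,]_\beta$. It is the semigroup generated by $L$:
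\begin{equation}\label{semi}
P_sh-h=\int_0^sP_rLh\,dr\qquad\text{for }h\in C_b^{1,\beta}.
\end{equation}

The Hilbert transform $\cH g(y)=\frac1\pi\,\mathrm{p.v.}\!\int g(z)\,(y-z)^{-1}dz$ is an isometry of $L^2(\R)$. It satisfies $\cH^2=-\mathrm{Id}$ and commutes with differentiation. Writing $y=(y-z)+z$, we see that
\begin{equation}\label{comm}
y\,\cH g=\cH(yg)+\frac1\pi\int_\R g\qquad\text{if }(1+|y|)g\in L^2(\R).
\end{equation}

\subsection{Proof of Proposition \ref{wp}}

\step{Step 1: a regular solution}
Fix $T$. Starting from $v_{(0)}(t)=P_tv_0$, define
$$v_{(n+1)}(t)=P_tv_0+\int_0^tP_{t-s}\big(\sigma(s,\cdot)-W'(v_{(n)}(s))\big)\,ds .$$
Since $W'$ is Lipschitz, these Picard iterates converge uniformly on $[0,T]\times\R$. Their limit $v$ is continuous in $t$ for the uniform norm. Let $A_n(t)=\|\partial_xv_{(n)}(t)\|_\infty$ and $D_n(t)=[\partial_xv_{(n)}(t)]_\beta$. From
$$[W''(h)h']_\beta\le\|W''\|_\infty[h']_\beta+[W'']_\beta\|h'\|_\infty^{1+\beta}$$
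and Aii), we get
$$A_{n+1}(t)\le C+C\int_0^tA_n,\qquad D_{n+1}(t)\le C+C\int_0^t\big(A_n^{1+\beta}+D_n\big).$$
By induction, $A_n$ and then $D_n$ are bounded by $C'e^{Ct}$, with $C'$ independent of $n$. Hence $v(t)$ and $g(t)=\sigma(t,\cdot)-W'(v(t))$ are bounded in $C_b^{1,\beta}$, and
$$v(t)=P_tv_0+\int_0^tP_{t-s}g(s)\,ds=v_0+\int_0^t\big(Lv(s)+g(s)\big)\,ds,$$
where the second equality follows from \eqref{semi} and Fubini's theorem. By \eqref{interp}, the last integrand is continuous for the uniform norm. So $v$ is regular and solves \eqref{one} pointwise, for every $T$.

If $\varphi$ touches $v$ from above, then $\varphi_t=v_t$ and $L^1[\varphi,v]\ge Lv$ at the contact point. The symmetric statement holds from below. Thus $v$ is a viscosity solution.

\medskip
\step{Step 2: uniqueness}
Let $\underline v$ be a subsolution on $[0,T)\times\R$, and suppose that $\underline v>v$ somewhere. Given $\eta>0$, mollify $v$ in $(t,x)$, using only later times. Since $v$ and $g$ are uniformly continuous on $[0,T+1]\times\R$, we obtain a smooth function $V$ with
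$$|V-v|\le\eta,\qquad|V_t-LV+W'(V)-\sigma|\le\eta\qquad\text{on }[0,T]\times\R.$$
Put $\lambda=\|W''\|_\infty+1$ and
$$M_\eta=\sup_{[0,T)\times\R}\left(e^{-\lambda t}(\underline v-V)-\eta b(x)-\frac\eta{T-t}\right).$$
Then $\liminf_{\eta\to0}M_\eta>0$. For small $\eta$ we have $M_\eta>\eta$, so the supremum is attained at a point $(t_0,x_0)$ with $0<t_0<T$. The function
$$\varphi=V+e^{\lambda t}\Big(M_\eta+\eta b+\frac\eta{T-t}\Big)$$
lies above $\underline v$ and touches it at $(t_0,x_0)$. At that point,
$$V_t+\lambda(\varphi-V)\le\varphi_t\le L\varphi-W'(\varphi)+\sigma\le V_t+\|W''\|_\infty(\varphi-V)+\eta+\eta e^{\lambda T}\|Lb\|_\infty .$$
Hence $M_\eta\le\varphi-V\le C\eta$, which is impossible for small $\eta$. So every subsolution lies below $v$. In the same way every supersolution lies above $v$, and uniqueness follows.\qed

\subsection{Proof of Lemma \ref{lay}}

Since $\phi\in C_b^{2,\beta}$, we may differentiate \eqref{layer}, which gives $L\phi'=W''(\phi)\phi'\in L^1$. For $h\in C_b^{1,\beta}$, the identity $\ip{P_sh-h}{\phi'}=\ip h{P_s\phi'-\phi'}$ and \eqref{semi} give
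$$\int_0^s\ip{P_rLh}{\phi'}\,dr=\int_0^s\ip{P_rh}{L\phi'}\,dr .$$
Dividing by $s$ and letting $s\to0$ proves \eqref{sym}.

An integration by parts in \eqref{L} puts \eqref{layer} in its classical form $W'(\phi)=-\cH\phi'$ (see \cite{T}). By \eqref{decay}, formula \eqref{comm} applies to $g=\phi'$ and yields
$$y\,W'(\phi)+\frac1\pi=-\cH(y\phi')\in L^2(\R).$$
The left-hand side has the bounded derivative $W'(\phi)+yW''(\phi)\phi'$. A Lipschitz function in $L^2(\R)$ tends to $0$ at infinity, which proves \eqref{tail}.

Finally, $\phi'=\cH(W'(\phi))$, so $\phi''=\cH(W''(\phi)\phi')\in L^2$. By \eqref{ints}, the function $g=W''(\phi)\phi'$ has integral zero, and \eqref{comm} gives $y\phi''=\cH(yg)\in L^2$. The Cauchy--Schwarz inequality then shows that $\phi''\in L^1$.\qed

\end{document}
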